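\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\renewcommand{\hat}{\widehat}

\begin{document}
\title{Matching Power-Law Graphs without Seeds in Any Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the matching of two power-law graphs when no seeds are given and the graphs may be highly clustered. Both graphs are obtained from a common parent by keeping each edge with an arbitrary constant probability $s>0$. The parent may come from any latent space and any connection rule, provided that the expected degrees, overall and within each neighborhood, follow a power law with exponent $2<\beta<3$. This covers hyperbolic random graphs, geometric inhomogeneous random graphs and Chung--Lu graphs. We give one algorithm, which knows neither the geometry nor $s$, that runs in linear expected time and correctly matches all but an $O(k^{2-\beta+\epsilon})$ fraction of the vertices of expected degree about $k$. In particular, it recovers a constant fraction of all vertices. The exponent $2-\beta$ is optimal over this class, even for computationally unbounded estimators that receive $99\%$ of the true pairs as seeds. A $D$-hop search then narrows almost every vertex in the giant component of the intersection graph down to a list of bounded size. The method also applies to worst-case parents. Every graph of sufficiently large polylogarithmic minimum degree can be matched exactly in nearly quadratic time, for every constant $s$, once a small fraction of its edges has been deleted at random vertex-dependent rates.
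\end{abstract}

\section{Introduction}\label{sec:intro}

Graph matching asks for the hidden correspondence between the vertices of two graphs with correlated edges. A central application is the de-anonymization of social networks \cite{NS}. In the standard model, each of the two graphs keeps every edge of a common parent independently with probability $s$. Most of the theory concerns \ER{} parents. If their average degree is polynomial in the number $n$ of vertices, any constant correlation allows polynomial-time matching \cite{DL}. If it is $n^{o(1)}$, the known algorithms need $s^2$ to exceed Otter's constant $0.338\ldots$ \cite{MWXY,GMS}, and low-degree lower bounds suggest that this is unavoidable \cite{DDL}.

Social networks differ from \ER{} graphs in two basic ways: their degrees follow a power law, and they are clustered. The first feature has been studied mostly with the help of \emph{seeds}, that is, true pairs revealed in advance \cite{KL,CGL,BFK}. For Chung--Lu parents with exponent $2<\beta<3$, Yu, Xu and Lin \cite{YXL} showed that of the order of $(\log n)^{4-\beta}$ random seeds suffice to match a constant fraction of the vertices. They raised the question of matching power-law graphs without seeds.

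The second feature is a more serious obstacle. These algorithms compare two vertices by counting \emph{witnesses}, the matched pairs that lie near both, and their analysis uses the fact that distinct vertices have few neighbors in common. This fails in models that reproduce clustering, such as hyperbolic random graphs \cite{KPKVB,GPP} and geometric inhomogeneous random graphs (GIRGs) \cite{BKL2}. There a fake pair of nearby vertices can have as many witnesses as a true pair. Neighborhoods are also far from trees, so the analysis of tree-based tests does not apply. Moreover, the geometry behind a real network is unknown, which limits the value of a guarantee for any one geometry.

In this paper we dispense with the seeds and with all assumptions on the geometry. Our conditions concern only the expected degrees of vertices and of their neighbors. The formal statements are in Section~\ref{sec:result}.

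\begin{theorem}[Summary of main results]
Fix any $s\in(0,1]$.
\begin{enumerate}
\item For power-law parents with $2<\beta<3$ and arbitrary latent geometry, a seedless algorithm with linear expected running time errs on an $O(k^{2-\beta+\epsilon})$ fraction of the vertices of expected degree about $k$. It also confines the partner of almost every vertex in a large component of the intersection graph to a list of bounded size.
\item In some such geometry, every estimator errs on an $\Omega(k^{2-\beta})$ fraction of these vertices, even if any fixed fraction less than one of the true pairs is revealed at random.
\item If the parent is a small random perturbation of an arbitrary graph with minimum degree $(\log n)^{C_0}$, where $C_0$ is an absolute constant, a variant of the algorithm matches all vertices with high probability.
\end{enumerate}
\end{theorem}

The main difficulty is dependency. The degrees of the neighbors of a vertex are correlated in ways that the assumptions do not specify, and a competing vertex may have an arbitrary neighborhood. We split the argument into two parts, neither of which refers to the model. The first shows that a normalized distance between degree histograms is at most $1-s+o(1)$ for a true pair in \emph{every} parent graph. The second shows that a small part of the randomness of the parent pushes this distance above $1-s+\Omega(1)$ for a fake pair, whatever the rest of the graph looks like. The power law supplies this randomness, and it links most vertices to vertices of larger degree that have already been matched.

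Several ingredients come from earlier work. Histograms of neighbor degrees, or \emph{degree profiles}, were introduced by Ding, Ma, Wu and Xu \cite{DMWX}. Ding, Fei and Wang \cite{DFW} extended them to arbitrary edge probabilities bounded away from one, assuming expected degrees $\Omega(\log^2 n)$ and $s=1-O(\log^{-2}n)$. They also suggested that inhomogeneity might let degree profiles tolerate constant noise, and our results confirm this. Comparing long signatures in a normalized Euclidean distance appears in \cite{MRT}. The cascade from high to low degrees is from \cite{KL,CGL,BFK,YXL}. The idea of allowing any geometry with Chung--Lu marginals is due to Bringmann, Keusch and Lengler \cite{BKL1}, who studied distances.

Among other related results, \cite{CGL2} examines the effect of clustering on seeded matching, and \cite{HJLL} matches dense random geometric graphs of at least polylogarithmic dimension at any constant correlation. Information-theoretic conditions for inhomogeneous graphs are given in \cite{RS,Vas}. In particular, Vassaux \cite{Vas} shows that Chung--Lu graphs of infinite degree variance can be partially aligned for every $s>0$, using a search over all permutations. Smoothed analysis of the noiseless problem, graph isomorphism, is carried out in \cite{GRS,AKM}. We know of no earlier seedless guarantee under constant noise for hyperbolic random graphs or GIRGs.

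Our results are asymptotic. The constants are very large, and we report no experiments. Unlike the seeded algorithm of \cite{YXL}, ours may make a small fraction of errors among the vertices of bounded degree that it outputs.

\section{Model}\label{sec:model}

Given a parent graph $G_0$, let $G_1$ and $G_2$ be independent subgraphs, each keeping every edge independently with a constant probability $s\in(0,1]$. The vertices of $G_2$ are relabeled by a uniformly random permutation $\pi$. We observe $G_1$ and $G_2$ and wish to recover $\pi$. The \emph{intersection graph} consists of the edges of $G_0$ kept in both.

We consider two kinds of parent. For the first, let $\mu$ be a finite measure on a standard Borel space $\Omega$ of \emph{types}, and let $p:\Omega^2\to[0,1]$ be symmetric and measurable. Both may depend on $n$. The vertices of $G_0$ are the points of a Poisson process of intensity $\mu$. Vertices of types $x$ and $y$ are joined independently with probability $p(x,y)$. Define
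\[
w(x)=\int p(x,y)\,\mu(dy),\qquad \mu_x(I)=\int_{\{y:\,w(y)\in I\}}p(x,y)\,\mu(dy).
\]
Thus the \emph{weight} $w(x)$ is the expected degree of a vertex of type $x$, and $\mu_x(I)$ is its expected number of neighbors with weight in $I$. We write $w_v$ for the weight of a vertex $v$.

\begin{definition}\label{def:model}
Fix $2<\beta<3$ and $A\ge2$. The model is \emph{scale-free} if $w\ge1/A$ and the following hold for all $x\in\Omega$.
\begin{enumerate}
\item[(S1)] $\mu\{w\ge t\}\le Ant^{1-\beta}$ for all $t>0$, and $\mu\{t\le w<2t\}\ge nt^{1-\beta}/A$ for $A\le t\le\sqrt n/A$.
\item[(S2)] $\mu_x([t,\infty))\le Aw(x)t^{2-\beta}$ for all $t>0$, and $\mu_x([t,2t))\ge w(x)t^{2-\beta}/A$ whenever $A\le t\le\sqrt n/A$ and $tw(x)\le n/A$.
\item[(S3)] $\mu_x([t,t+1])\le Aw(x)t^{1-\beta}$ for $1\le t\le w(x)^{1/A}$.
\end{enumerate}
It is \emph{soft} if the lower bound in (S2) still holds when only types $y$ with $p(x,y)\le1/2$ are counted.
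\end{definition}

Condition (S1) is the power law. It implies that there are $\Theta(n)$ vertices and edges in expectation. Condition (S2) says that the weights of the neighbors of a vertex follow the size-biased power law, and (S3) says that the weights of its light neighbors do not pile up on a few values. Nothing is assumed about triangles, communities or expansion. The space $\Omega$ need not carry a metric, and $p$ may take only the values $0$ and $1$.

\begin{proposition}\label{prop:examples}
For $2<\beta<3$, the Poisson versions of Chung--Lu graphs, GIRGs and hyperbolic random graphs, as defined in Appendix~\ref{app:examples}, are scale-free. Chung--Lu graphs and GIRGs with polynomial decay are soft.
\end{proposition}

The second kind of parent is a perturbed worst-case graph.

\begin{definition}\label{def:smooth}
Let $H$ be any graph on $n$ vertices and fix $\nu\in(0,1/4]$. Give each vertex $v$ an independent \emph{activity} $a_v$, uniform on $[1-2\nu,1-\nu]$. The \emph{$\nu$-perturbation} of $H$ keeps each edge $uv$ independently with probability $a_ua_v$.
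\end{definition}

No edge is added, and each edge is deleted with probability at most $4\nu$. The algorithm sees neither $H$ nor the activities.

\paragraph*{Notation}
We write $\Gamma_i(u)$ and $d_i(u)$ for the neighborhood and degree of $u$ in $G_i$, and $\Gamma_H(u)$ and $d_H(u)$ for those in $H$. For real $k\ge1$, the \emph{slice} $V_k$ is the set of vertices with weight in $[k,2k)$. The Euclidean norm is $\norm{\cdot}$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on fixed parameters such as $\beta,A,s$, and never on $n$, $k$, the geometry or $H$. Throughout, $n$ is sufficiently large.

\section{Key Algorithmic Ideas}\label{sec:idea}

First, we identify a vertex by its \emph{light} neighbors. In a geometric graph, the heavy neighbors of a vertex describe its position, and they are shared with other vertices at that position. Light neighbors are rarely shared. By (S2), a vertex of weight $W$ has only $O(Wk^{2-\beta})$ neighbors of weight at least $k$ in expectation. If $W$ is a small power of $k$, most weight-$W$ neighbors of a vertex in $V_k$ therefore touch none of its competitors. This holds in every geometry.

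Second, we use the degrees of these neighbors as labels. Edge sampling changes a degree of order $W$ by about $\sqrt W$, whereas the power law spreads such degrees over a range of order $W$. So there are polynomially many bins into which the neighbors fall almost consistently in the two graphs. The random fluctuations of the bin counts form a fingerprint of the vertex. An \ER{} graph has no such fingerprint, because its degrees vary no more than the noise does.

Third, we use matched vertices only to shorten the list of candidates. The fingerprint of a vertex of degree $k$ can single it out among $e^{k^c}$ competitors. For large $k$ this is the whole graph, so no seeds are needed. For smaller $k$ we take a few matched neighbors of slightly larger degree, called \emph{anchors}, and search only among the neighbors of their images.

\section{The Profile Cascade Algorithm}

\subsection{Algorithm description}

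Profiles are computed at a \emph{resolution} $R$, which is a power of two. Put $J=R^8$. A \emph{window} is a power of two $W$ with $R^{40}\le W\le e^R$. For a window $W$ define
\[
f(x)=(\phi_j(x))_{J\le j\le16J},\qquad \phi_j(x)=\max\{0,\,1-|Jx/W-j|\}.
\]
The vector $f(x)$ is nonnegative and vanishes unless $W/2<x<17W$. It satisfies
\begin{equation}\label{eq:f}
\norm{f(x)}_1\le1,\qquad \norm{f(x)}^2\ge\tfrac12\ \text{ for }x\in[W,16W],\qquad \norm{f(x)-f(y)}\le\frac{2J}{W}|x-y|.
\end{equation}
For $i=1,2$, the \emph{profile} and the \emph{mass} of a vertex $u$ of $G_i$ in this window are
\[
X_i(u)=\sum_{v\in\Gamma_i(u)}f(d_i(v)),\qquad M_i(u)=\sum_{v\in\Gamma_i(u)}\norm{f(d_i(v))}^2 .
\]
The \emph{score} of a pair is the following maximum over windows, taken to be zero if there is no window:
\begin{equation}\label{eq:score}
Z_R(u,u')=\max_W\ \frac{\norm{X_1(u)-X_2(u')}^2}{M_1(u)+M_2(u')+R^6\,(1+\norm{X_1(u)}_\infty)} .
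\end{equation}
The last term of the denominator discounts windows in which the neighbors of $u$ occupy too few bins.

\begin{algorithm}[h]
\caption{The Profile Cascade algorithm}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} graphs $G_1,G_2$ and parameters $\theta,\eta,k^*$.
\FOR{each non-isolated vertex $u$ of $G_1$, in decreasing order of $d_1(u)$}
\STATE Let $R$ be the least power of two that is at least $\min\{d_1(u),k^*\}^\eta$.
\IF{$d_1(u)\ge k^*$}
\STATE Every vertex of $G_2$ is a candidate, and $u$ has no anchors.
\ELSE
\STATE Call $v\in\Gamma_1(u)$ \emph{eligible} if $d_1(u)^{1+\theta}<d_1(v)\le8d_1(u)^{1+\theta}$. If there are any, draw $R$ of them independently and uniformly as anchors.\label{line:anchor}
\STATE The candidates are the $G_2$-neighbors of the vertices $\hat\pi(v)$, over all matched anchors $v$.
\ENDIF
\STATE Discard the candidates $u'$ with $d_2(u')\notin[d_1(u)/2,\,2d_1(u)]$.\label{line:filter}
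\STATE If a candidate remains, let $\hat\pi(u)$ be one that minimizes $Z_R(u,u')$.
\ENDFOR
\STATE \textbf{Output:} the partial map $\hat\pi$.
\end{algorithmic}
\end{algorithm}

Ties are broken arbitrarily, and $\hat\pi$ is not forced to be injective. A vertex $u$ is \emph{missed} if $\hat\pi(u)$ is undefined or differs from $\pi(u)$.

For perturbed worst-case graphs we use a \emph{wide version}, with a parameter $\alpha$ in place of $\theta$. Its only difference is in line~\ref{line:anchor}: the anchors are all $v\in\Gamma_1(u)$ with $d_1(u)^{1+\alpha/2}<d_1(v)\le d_1(u)^{2/\alpha}$.

\subsection{Intuition}

Suppose that $u\in V_k$ has $N$ parent neighbors in a window, spread evenly over the bins. For the true pair, a neighbor contributes to $X_1-X_2$ only if its edge to $u$ survives in exactly one graph. The numerator in \eqref{eq:score} is then about $2s(1-s)N$ and the denominator about $2sN$, so the score is about $1-s$.

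For a fake pair with disjoint light neighborhoods, the bin counts already differ in the parent, by about $\sqrt{N/J}$ in each bin. This adds a term of order $s^2N$ to the numerator. The relative fluctuation of the score is of order $J^{-1/2}$, which is far below this gap for every constant $s$. The comparison can fail only when many light neighbors of $u$ are shared with other heavy vertices. This has probability at most about $Wk^{2-\beta}$, which is the source of our error rate.

\section{Main Results}\label{sec:result}

For a scale-free model, fix constants $\epsilon$ and $\theta$ and choose the remaining parameters as follows:
\begin{equation}\label{eq:param}
0<\epsilon<\frac{\beta-2}{2},\qquad 0<\theta\le\frac{\min\{\epsilon,\,1/A,\,3-\beta\}}{100},\qquad \eta=\theta^2,\qquad k^*=n^{1/2-\theta}.
\end{equation}
The algorithm thus needs only $n$ and a sufficiently small $\theta$.

\begin{theorem}\label{thm:main}
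Let the model be scale-free and $s\in(0,1]$. With the parameters \eqref{eq:param}, Algorithm~\ref{alg} runs in expected time $O(n)$, and for all $1\le k\le n^{1-\epsilon}$,
\[
\E\,\#\{u\in V_k:\ u\text{ is missed}\}\le C\,nk^{1-\beta}\cdot k^{2-\beta+\epsilon}.
\]
If the model is soft, the factor $k^{2-\beta+\epsilon}$ can be replaced by $e^{-k^c}$.
\end{theorem}

By (S1), $V_k$ has expected size $\Theta(nk^{1-\beta})$ for $A\le k\le\sqrt n/A$. The last factor is therefore the error rate within the slice.

\begin{corollary}\label{cor:linear}
For every $\xi>0$ there is a constant $k$ such that, with probability at least $1-\xi$, there are $\Omega(n)$ vertices with $d_1(u)\ge k$ and at most a fraction $\xi$ of them is missed. If the model is soft, then with high probability no vertex of weight at least $(\log n)^C$ is missed.
\end{corollary}

Over the class of all scale-free models, neither computation nor seeds can improve the exponent.

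\begin{theorem}\label{thm:lower}
For every $2<\beta<3$ there is a scale-free model with the following property. Fix $s\in(0,1]$ and $q<1$, and reveal each true pair independently with probability $q$. For $C\le k\le\sqrt n/C$, every estimator misses at least $c\,nk^{1-\beta}\cdot k^{2-\beta}$ vertices of $V_k$ in expectation.
\end{theorem}

Vertices of small degree cannot all be identified, since two leaves attached to the same vertex are interchangeable. A $D$-hop search around the output of Algorithm~\ref{alg} nevertheless leaves only a bounded ambiguity for almost all of any giant component of the intersection graph.

\begin{theorem}\label{thm:list}
Let the model be scale-free and $s\in(0,1]$. For every $\xi>0$ there is a constant $L$ for which the following can be done in expected time $O(n)$. Each vertex $u$ of $G_1$ is assigned a list of at most $L$ vertices of $G_2$. Among the vertices $u$ in components of the intersection graph of size at least $L$, the expected number whose list does not contain $\pi(u)$ is at most $\xi n$.
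\end{theorem}

We turn to worst-case graphs. Fix $\alpha\in(0,1/2]$ and put
\begin{equation}\label{eq:param2}
\eta=\alpha/200,\qquad \ell=(\log n)^{4/\eta},\qquad k^*=\sqrt\ell .
\end{equation}
Call a vertex of degree $k$ in $H$ \emph{good} if one of the following holds, with all degrees taken in $H$:
\begin{enumerate}
\item[(i)] $k\ge\ell$, and at least $k/\sqrt\ell$ of its neighbors have degree at least $\sqrt\ell$;
\item[(ii)] $k<\ell$, and at least $k^\alpha$ of its neighbors have degree in $[k^{1+\alpha},k^{1/\alpha}]$.
\end{enumerate}
Call $u$ \emph{ascending} if $u$ is good and so is every vertex reachable from $u$ along a path of strictly increasing degrees. These conditions involve only the degrees of adjacent vertices. For comparison, under (S2) a vertex of weight $k$ has about $k^{3-\beta-\alpha(\beta-2)}$ neighbors of weight about $k^{1+\alpha}$, which exceeds $k^\alpha$ for small $\alpha$.

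\begin{theorem}\label{thm:smooth}
Let $G_0$ be the $\nu$-perturbation of any graph $H$ on $n$ vertices, and let $s\in(0,1]$. With the parameters \eqref{eq:param2}, the wide version of Algorithm~\ref{alg} runs in time $n^2(\log n)^{O(1)}$, and every ascending vertex $u$ satisfies
\[
\PP\{u\text{ is missed}\}\le C\exp\big(-\min\{d_H(u),\ell\}^{\eta/2}\big).
\]
\end{theorem}

If $H$ has minimum degree at least $\ell$, every vertex is ascending and the bound is $Ce^{-\log^2n}$. Taking $\alpha=1/2$ gives the following.

\begin{corollary}\label{cor:exact}
There is an absolute constant $C_0$ with the following property. For all fixed $s$ and $\nu$ and every graph $H$ of minimum degree at least $(\log n)^{C_0}$, the wide version recovers $\pi$ exactly with probability $1-o(1)$.
\end{corollary}

It matters that the activities vary. With equal activities, the corollary would include sparse \ER{} graphs below Otter's threshold, where matching is believed to be hard. The corollary shows that an arbitrarily small random variation of the degrees removes this hardness.

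\section{Analysis}\label{sec:proof}

This section proves Theorem~\ref{thm:main} from four lemmas. The proofs of the lemmas and of the other theorems are in Appendix~\ref{app:proofs}, and the running time is bounded in Appendix~\ref{app:time}. We identify the vertices of $G_1$ and $G_2$ through $\pi$, so the true pairs are the pairs $(u,u)$.

\subsection{Separate the Sampling Noise from the Parent}

For $v\in\Gamma_0(u)$, let $d_i^u(v)=1+|\Gamma_i(v)\setminus\{u\}|$. This equals $d_i(v)$ if the edge $uv$ is kept in $G_i$, but it does not depend on the sampling of the edges at $u$. In a given window, define the \emph{latent profile}
\[
\Psi_i(u)=\sum_{v\in\Gamma_0(u)}f(d_i^u(v)).
\]
For a pair $(u,u')$, true or fake, put
\[
\Delta=\norm{\Psi_1(u)-\Psi_2(u')},\qquad B=1+\norm{\Psi_1(u)}_\infty .
\]
The pair is \emph{$\rho$-separated} at resolution $R$ if $\Delta^2\ge\rho JB$ in some window. Our first lemma holds for an arbitrary parent.

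\begin{lemma}\label{lem:score}
Fix any graph $G_0$, vertices $u,u'$, and $\rho>0$. There are constants $C,c$ depending only on $s$ and $\rho$ such that, for $R\ge C$:
\begin{enumerate}
\item[(a)] if $d_0(u)\le e^R$, then $\PP\{Z_R(u,u)>1-s+C/R\}\le e^{-R^2/2}$;
\item[(b)] $\PP\{(u,u')\text{ is $\rho$-separated and }Z_R(u,u')<1-s+c\}\le e^{-R^2/2}$.
\end{enumerate}
\end{lemma}

To show that a fake pair is separated, we condition on everything except a set of \emph{switches}. These are independent bits, each of which decides whether one particular neighbor of $u$ is present in the parent.

\begin{lemma}\label{lem:switch}
Fix $\rho_0>0$ and a window $W$. Let $F$ be a vector-valued function of independent bits $(\zeta_v)_{v\in S}$, each of variance at least $\rho_0$. Suppose that there are numbers $m_v\in[W,16W]$ such that
\begin{enumerate}
\item[(a)] $\norm{\sum_{v\in S}f(m_v)}_\infty\le|S|/(\rho_0J)$;
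\item[(b)] whatever the other bits are, changing $\zeta_v$ from $0$ to $1$ changes $F$ by $f(m_v)$ plus a vector of norm at most $R^{-2}$.
\end{enumerate}
If $R$ is large in terms of $\rho_0$, then $\norm F^2\ge\rho_0|S|/8$ with probability at least $1-5e^{-R^2}$.
\end{lemma}

\subsection{Select the Right Candidate}

From now on the model is scale-free and the parameters are given by \eqref{eq:param}. Let $\PP_x$ be the law of the model with an extra vertex $u$ of type $x$. When $w(x)\in[k,2k)$, we call a probability \emph{negligible} if it is at most $Ce^{-k^c}$, uniformly in $x$.

\begin{lemma}\label{lem:select}
Let $C\le k\le n^{1-\epsilon}$ and $w(x)\in[k,2k)$. Consider the event that no anchor of $u$ is missed, that $u$ is one of its own candidates after line~\ref{line:filter}, and that $u$ is nevertheless missed. Its probability under $\PP_x$ is at most $Ck^{2-\beta+\epsilon}$. It is negligible if the model is soft.
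\end{lemma}

\subsection{Control the Errors across Slices}

Whether an anchor is missed depends on the whole graph, so we cannot condition on it. We count edges instead. For a random set $\calB$ of vertices, define its density in the slice $V_k$ as
\[
\delta_\calB(k)=\frac{\E|\calB\cap V_k|}{nk^{1-\beta}} .
\]
By (S1), this is at most $A$. In the next lemma, $\calB$ may depend on the graphs in any way.

\begin{lemma}\label{lem:descent}
For $1\le k\le K$, the expected number of pairs $(u,v)\in V_k\times(\calB\cap V_K)$ that are adjacent in $G_0$ is at most $Cn(kK)^{2-\beta}\big(\delta_\calB(K)+e^{-k^c}\big)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\calB$ be the set of missed vertices, and write $\delta=\delta_\calB$ and $b=\beta-2-\epsilon$. Take $u\in V_k$ with $C\le k\le n^{1-\epsilon}$. By the Mecke formula (Appendix~\ref{app:tools}), an event of negligible probability contributes at most $Ce^{-k^c}$ to $\delta(k)$. We discard such events as we go.

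By the Chernoff bound, $d_1(u)$ and $d_2(u)$ are within $1\%$ of $sw_u$. Hence line~\ref{line:filter} does not discard $u$, and $k^{\eta/3}\le R\le Ck^\eta$. If $d_1(u)\ge k^*$, then $u$ has no anchors and is its own candidate, so Lemma~\ref{lem:select} applies. This is always the case when $k\ge2k^*/s$.

Suppose that $k<2k^*/s$ and $d_1(u)<k^*$. Put $K=k^{1+\theta}$ and $t=(sw_u)^{1+\theta}/s=\Theta(K)$. Since $t=o(\sqrt n)$, both bounds of (S2) apply at this scale. Also $kK^{2-\beta}\ge k^{3-\beta-\theta}$ is a positive power of $k$. The Chernoff bound and a union bound over the neighbors of $u$ therefore give the following, outside an event of negligible probability:
\begin{itemize}
\item every $G_1$-neighbor of weight in $[2t,4t)$ is eligible, and every eligible neighbor has weight in $[t/2,16t]$;
\item there are at most $CkK^{2-\beta}$ eligible neighbors, and at least $ckK^{2-\beta}$ of them are also adjacent to $u$ in $G_2$.
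\end{itemize}
Except with probability $(1-c)^R$, some anchor is then adjacent to $u$ in $G_2$. If in addition no anchor is missed, $u$ is its own candidate and Lemma~\ref{lem:select} applies again.

The anchors of $u$ are drawn after all its eligible neighbors have been processed. So the conditional probability that some anchor is missed is at most $Ck^\eta/(kK^{2-\beta})$ times the number of eligible neighbors in $\calB$. Sum this over $u\in V_k$, and apply Lemma~\ref{lem:descent} to $O(1)$ slices that cover the weights in $[cK,CK]$. Together with Lemma~\ref{lem:select}, this gives
\begin{equation}\label{eq:rec}
\delta(k)\le Ck^{-b}+Ck^{\eta}\sup_{cK\le k'\le CK}\delta(k').
\end{equation}
The second term is present only if $k<2k^*/s$, and then $CK\le n^{1-\epsilon}$.

Let $\Lambda=\sup\{k^b\delta(k):1\le k\le n^{1-\epsilon}\}$, which is finite. By \eqref{eq:rec}, $k^b\delta(k)\le C+Ck^{\eta-b\theta}\Lambda$. Since $\eta<b\theta$, this is at most $C+\Lambda/2$ for $k$ above a constant. For smaller $k$ we have $k^b\delta(k)\le C$, because $\delta\le A$. Thus $\Lambda\le C+\Lambda/2$, and $\Lambda\le2C$ as required.

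In the soft case, \eqref{eq:rec} holds with $e^{-k^c}$ in place of $k^{-b}$, and the same argument applies to $\sup_ke^{k^c}\delta(k)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
By (S1) and \eqref{eq:param}, the expected number of vertices of weight above $n^{1-\epsilon}$ is $o(1)$. Summing Theorem~\ref{thm:main} over dyadic slices proves the second claim. It also shows that at most $Cnk^{1-\beta-b}$ vertices of weight at least $k/2$ are missed in expectation, for constant $k$. In expectation, at most $Cne^{-ck}$ lighter vertices have $d_1\ge k$, and at most $Cne^{-ck}$ vertices of $V_{2k/s}$ have $d_1<k$. The size of $V_{2k/s}$ is Poisson with mean at least $cnk^{1-\beta}$. The first claim follows from Markov's inequality for large $k$.
\end{proof}

\section{Conclusion}

A power law with exponent between two and three, holding overall and within neighborhoods, is enough to de-anonymize a constant fraction of a network in linear time. No seeds are needed, the sampling probability may be any positive constant, and the latent geometry is arbitrary. Geometry can protect a fraction $k^{2-\beta+o(1)}$ of the vertices of degree $k$, and no more. We leave open the case of graphs whose vertex sets overlap only partially, and the question whether minimum degree $C\log n$ suffices in Corollary~\ref{cor:exact}.

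\appendix

\section{Computational Complexity Analysis}\label{app:time}

We count arithmetic operations. By line~\ref{line:filter}, each vertex is compared at only $O(1)$ resolutions. At resolution $R$ there are at most $2R$ windows, with $O(R^9)$ bins in total, and each neighbor contributes to $O(1)$ bins. So all profiles can be computed in time linear in the size of the graphs, and each score costs $O(R^9)$.

Consider a scale-free model with the parameters \eqref{eq:param}. Let $N^*$ be the number of vertices with $d_0\ge k^*/2$. Except with probability $Ce^{-n^c}$, all of them have weight at least $k^*/4$. Hence (S1) gives
\[
\E(N^*)^2\le C\big(n(k^*)^{1-\beta}\big)^2\le Cn^{3-\beta+4\theta}.
\]
The vertices with $d_1\ge k^*$ therefore take expected time $O(n^{3-\beta+5\theta})=O(n)$.

For any other vertex $u$, the image of each anchor has degree at most $16d_1(u)^{1+\theta}$, by line~\ref{line:filter}. So $u$ costs $O(R^{10}d_1(u)^{1+\theta})=O(d_1(u)^{1+2\theta})$. The expected total is at most $C\int(1+w)^{1+2\theta}d\mu$, which is $O(n)$ because $1+2\theta<\beta-1$.

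With the parameters \eqref{eq:param2}, both $R$ and the number of anchors are polylogarithmic in $n$. Each vertex then costs $n(\log n)^{O(1)}$.

\section{Postponed Proofs}\label{app:proofs}

\subsection{Supporting Theorems}\label{app:tools}

\paragraph{(T1) Chernoff bound.} If $Y$ is Poisson, or a sum of independent $[0,1]$-valued variables, then
\[
\PP\{|\sqrt Y-\sqrt{\E Y}|\ge t\}\le2e^{-t^2}.
\]
Indeed, $\E e^{\lambda Y}\le\exp(m(e^\lambda-1))$ for $m=\E Y$ and all real $\lambda$, and $y\log(y/m)-y+m\ge(\sqrt y-\sqrt m)^2$.

Suppose instead that the summands are $[0,1]$-valued functions of independent variables, each of which affects at most two summands. Finner's inequality \cite{Fin} states that $\E\prod_ig_i\le\prod_i(\E g_i^2)^{1/2}$ for nonnegative functions with this dependence pattern. So $Y/2$ obeys the same bound on exponential moments, and the tail bound holds with $2e^{-t^2/2}$.

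\paragraph{(T2) Convex concentration.} Let $\zeta_i$ be independent bits and $Y=\norm{y_0+\sum_{i\ge1}\zeta_iy_i}$, where $\norm{y_i}_1\le1$ for $i\ge1$. Put $\Lambda^2=\norm{\sum_{i\ge1}|y_i|}_\infty$, with absolute values taken coordinatewise. For $R\ge1$,
\[
\PP\{|Y-\sqrt{\E Y^2}|>6R\Lambda\}\le4e^{-R^2}.
\]
Indeed, $Y$ is convex in $\zeta$, and it is $\Lambda$-Lipschitz by Schur's test. By Talagrand's inequality \cite{Tal}, it deviates from its median by more than $t\Lambda$ with probability at most $4e^{-t^2/4}$. Integrating this shows that the median is within $4\Lambda$ of $\sqrt{\E Y^2}$.

\paragraph{(T3) Bounded differences.} Let $r$ be a vector-valued function of $m$ independent bits that changes by at most $\tau$ in norm when one bit is flipped. For $R\ge1$, we have $\norm{r-\E r}\le2R\tau\sqrt m$ with probability at least $1-e^{-R^2}$. Indeed, the Efron--Stein inequality gives $\E\norm{r-\E r}^2\le m\tau^2$, and McDiarmid's inequality applies to $\norm{r-\E r}$; see \cite{BLM}.

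\paragraph{(T4) Mecke formula.} The expected number of vertices with a given property is $\int\PP_x\{u\text{ has it}\}\,\mu(dx)$. The same holds for tuples of distinct vertices, with one extra vertex for each member \cite{LP}. In particular, a union bound over the neighbors of a vertex costs only a factor equal to their expected number. Under $\PP_x$, the number of neighbors of $u$ with weight in $I$ is Poisson. Its mean is $\mu_x(I)$ in $G_0$, $s\mu_x(I)$ in $G_1$ or $G_2$, and $s^2\mu_x(I)$ in the intersection graph.

\subsection{Proof of Lemma~\ref{lem:score}}

There are at most $2R$ windows, so we fix one and take a union bound at the end. Write $X_1,\Psi_1$ for $X_1(u),\Psi_1(u)$ and $X_2,\Psi_2$ for $X_2(u'),\Psi_2(u')$. Put $M=M_1(u)+M_2(u')$, and let $Q$ be the sum of the squared norms of all terms of $\Psi_1$ and $\Psi_2$.

Condition on all the sampling except that of the edges at $u$ in $G_1$ and of the edges at $u'$ in $G_2$. This fixes the terms of $\Psi_1$ and $\Psi_2$. The vectors $X_1$ and $X_2$ are obtained by keeping each term independently with probability $s$. Since $\norm{\Psi_2}_\infty\le B+\Delta$, (T2) and (T1) give, except with probability $8e^{-R^2}$,
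\begin{gather}
\Big|\norm{X_1-X_2}-\sqrt{s^2\Delta^2+s(1-s)Q}\Big|\le6R\sqrt{2B+\Delta},\label{eq:num}\\
|\sqrt M-\sqrt{sQ}|\le R,\qquad \frac{B}{CR^2}\le1+\norm{X_1}_\infty\le B.\label{eq:den}
\end{gather}
For the last pair of inequalities we applied (T1) to a largest coordinate of $\Psi_1$.

\paragraph{Part (b).} Suppose that $\Delta^2\ge\rho JB$ in this window. Then $\Delta\ge cR^4$ and $B\le C\Delta^2/R^8$. There are at most $16J$ coordinates, so
\[
Q\le\norm{\Psi_1}_1+\norm{\Psi_2}_1\le32JB+4\sqrt J\,\Delta\le C\Delta^2 .
\]
The right side of \eqref{eq:num} is at most $C\Delta/R$. Hence the numerator in \eqref{eq:score} is at least $s^2\Delta^2+s(1-s)Q-C\Delta^2/R$. By \eqref{eq:den}, the denominator is at most $sQ+C\Delta^2/R$. For large $R$, the numerator thus exceeds $1-s$ times the denominator by at least $s^2\Delta^2/2$. The denominator is at most $C\Delta^2$, so the ratio is at least $1-s+c$.

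\paragraph{Part (a).} Now $u'=u$. We first show that $\Delta^2\le CB$. Let $m_v=\E d_1^u(v)=\E d_2^u(v)$. By (T1), except with probability $4e^{R-R^2}$,
\[
|\sqrt{d_i^u(v)}-\sqrt{m_v}|\le R\qquad\text{for all }v\in\Gamma_0(u)\text{ and }i=1,2.
\]
The map $y\mapsto\phi_j(y^2)$ has Lipschitz constant at most $9J/\sqrt W\le9R^{-12}$. On the above event, therefore,
\begin{equation}\label{eq:close}
|\phi_j(d_i^u(v))-\phi_j(m_v)|\le\tau,\qquad\text{where }\tau=R^{-10}.
\end{equation}
Fix $j$ and let $l_v=\max\{0,\phi_j(m_v)-\tau\}$. Let $T_i$ be the sum over $v\in\Gamma_0(u)$ of the numbers $(\phi_j(d_i^u(v))-l_v)/(2\tau)$, each truncated to $[0,1]$. The variables $T_1$ and $T_2$ have the same mean, and the sampling of an edge affects at most two summands. By (T1), $|\sqrt{T_1}-\sqrt{T_2}|\le4R$ except with probability $4e^{-2R^2}$.

Under \eqref{eq:close} no truncation occurs. The $j$th coordinate of $\Psi_1-\Psi_2$ then equals $2\tau(T_1-T_2)$, and $2\tau T_1\le B$. So this coordinate has absolute value at most
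\[
2\tau\big(8R\sqrt{T_1}+16R^2\big)\le C\big(R\sqrt{\tau B}+\tau R^2\big)\le C\sqrt{B/J}.
\]
Summing the squares over $j$ gives $\Delta^2\le CB$.

Now \eqref{eq:num} and \eqref{eq:den} give $\norm{X_1-X_2}\le\sqrt{(1-s)M}+CR\sqrt B$. They also show that the denominator in \eqref{eq:score} is at least $\max\{M,cR^4B\}$. The square root of the ratio is thus at most $\sqrt{1-s}+C/R$. The total failure probability over all windows and bins is below $e^{-R^2/2}$ for large $R$. \qed

\subsection{Proof of Lemma~\ref{lem:switch}}

Let $r=F-\sum_{v\in S}\zeta_vf(m_v)$. By (b) and (T3), $\norm{r-\E r}\le2\sqrt{|S|}/R$ except with probability $e^{-R^2}$. Let $Y=\norm{\E r+\sum_v\zeta_vf(m_v)}$. By independence and \eqref{eq:f}, $\E Y^2\ge\rho_0|S|/2$. By (a) and (T2), except with probability $4e^{-R^2}$,
\[
Y\ge\sqrt{\rho_0|S|/2}-6R^{-3}\sqrt{|S|/\rho_0}.
\]
The claim follows from $\norm F\ge Y-\norm{r-\E r}$. \qed

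\subsection{Proof of Lemma~\ref{lem:select}}

Outside an event of negligible probability, $sk/2\le d_1(u)\le d_0(u)\le4k$. The resolution of $u$ is then one of $O(\log k)$ powers of two in $[k^{\eta/3},Ck^\eta]$. We treat each of these as a fixed number $R$ and take a union bound. The only non-negligible event below does not depend on $R$.

Let $W$ be the power of two in $(k^\theta/2,k^\theta]$, and put
\[
\sigma=(\beta-2)/3,\qquad h=W^{1-\sigma},\qquad N=kW^{2-\beta}.
\]
By \eqref{eq:param}, $\eta\le\theta\sigma/20$. For large $k$, it follows that $W$ is a window, that $N/J\ge\sqrt k$, and that
\begin{equation}\label{eq:h}
8Jh/W\le R^{-2}.
\end{equation}

\paragraph{Step 1: an enlarged graph.} Generate a graph $\hat G$ from $u$ and a Poisson process of intensity $2\mu$, with the same connection rule $p$. Sample its edges twice to obtain $\hat G_1$ and $\hat G_2$. Give each vertex $v\ne u$ a fair bit $\zeta_v$. The subgraphs induced on $u$ and the vertices with $\zeta_v=1$ have the law of $G_0,G_1,G_2$ under $\PP_x$.

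Write $\hat\Gamma$ and $\hat d$ for neighborhoods and degrees in $\hat G$. For every $v\in\hat\Gamma(u)$, let $d_1^u(v)$ be one plus the number of $\hat G_1$-neighbors $z\neq u$ of $v$ with $\zeta_z=1$. This extends the earlier definition. Put
\[
m_v=sw_v,\qquad T=\{v\in\hat\Gamma(u):2W\le m_v<4W\}.
\]
The following hold outside an event of negligible probability.
\begin{enumerate}
\item[(E1)] $|T|\ge cN$. For each bin $j$, at most $CN/J$ vertices $v\in\hat\Gamma(u)$ have $|m_v-jW/J|\le2W/J$.
\item[(E2)] Every $v\in\hat\Gamma(u)$ with $\min\{m_v,d_1^u(v)\}\le17W$ has $|d_1^u(v)-m_v|\le h$.
\item[(E3)] Every $v\in T$ has $\hat d(v)\le CW$, and at most $h$ of its neighbors $z$ have $w_z\ge W/8$ or $\hat d(z)\ge W/2$.
\end{enumerate}
The counts in (E1) are Poisson. Their means are bounded by (S2) and (S3), which apply because $kW=o(n)$ and $W=o(k^{1/A})$. For (E2), $d_1^u(v)-1$ is Poisson with mean $m_v$. Apply (T1) with $t=W^{1/7}$, note that $W^{1/2+1/7}=o(h)$, and use (T4). For (E3), $\hat d(v)-1$ is Poisson with mean $O(W)$. The number of neighbors $z\ne u$ of $v$ with $w_z\ge W/8$ is Poisson with mean $O(W^{3-\beta})=o(h)$. Each lighter neighbor has degree at least $W/2$ with probability at most $Ce^{-cW}$.

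By \eqref{eq:h}, $h\le W/J$. So (E1) and (E2) imply
\begin{equation}\label{eq:flat}
B\le CN/J,\qquad \Big\lVert\sum_{v\in T}f(m_v)\Big\rVert_\infty\le CN/J .
\end{equation}

\paragraph{Step 2: the competitors.} If $k\ge n^{1/4}$, let $\calK$ be the set of all vertices of $\hat G$. Otherwise, let $\calK$ be the set of vertices joined to $u$ by a path of length two in $\hat G$ whose middle vertex has weight at most $k^2$. In both cases $\E|\calK|\le Ck^4$, so $|\calK|\le e^R$ outside an event of negligible probability. In the second case $d_1(u)<k^*$, and the probability that a neighbor of weight above $k^2$ is eligible is negligible.

Call $u'\in\calK\setminus\{u\}$ a \emph{rival} if $\hat d(u')\ge sk/4$. The rivals are determined by $\hat G$. If no anchor of $u$ is missed, every candidate other than $u$ that survives line~\ref{line:filter} is a rival.

\paragraph{Step 3: the private neighbors.} Let $S$ be the set of $v\in T$ that have no neighbor $z\ne u$ with $\hat d(z)\ge sk/4$. Apply (S2) to the vertices $z$ of weight at least $sk/16$, and (T1) to the lighter ones. This gives
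\[
\E|T\setminus S|\le CN\cdot W\big(k^{2-\beta}+e^{-ck}\big).
\]
By (E1) and Markov's inequality, $|S|\ge cN$ except with probability $Ck^{2-\beta+\theta}$. By (E3), no rival lies in $S$.

\paragraph{Step 4: separation.} Condition on $\hat G,\hat G_1,\hat G_2$ and on the bits outside $S$. We may assume that the above events hold for at least one value of $(\zeta_v)_{v\in S}$. Only (E2) depends on these bits. By (E3), each $v\in S$ has at most $h$ neighbors in $S$. So $|d_1^u(v)-m_v|\le2h$ for all $v\in S$ and all values of the bits.

Fix a rival $u'$ with $\zeta_{u'}=1$, and let $F=\Psi_1(u)-\Psi_2(u')$. For $v\in S$, turning on $\zeta_v$ adds the term $f(d_1^u(v))$ to $\Psi_1(u)$. It adds no term to $\Psi_2(u')$, because $v$ is not adjacent to $u'$. It may also increase by one the argument of a term indexed by a neighbor $z$ of $v$. Such a term vanishes unless $\hat d(z)\ge W/2$, so at most $h$ terms of each latent profile change in this way. By \eqref{eq:f} and \eqref{eq:h}, the change in $F$ differs from $f(m_v)$ by at most $4h\cdot2J/W\le R^{-2}$.

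By \eqref{eq:flat}, Lemma~\ref{lem:switch} applies. Except with probability $5e^{R-R^2}$, it gives $\Delta^2\ge cN$ for all rivals present in $G_0$. By \eqref{eq:flat} again, all these pairs $(u,u')$ are $\rho$-separated for a constant $\rho>0$.

Finally, apply Lemma~\ref{lem:score} conditionally on $\hat G$ and all the bits, which fixes $G_0$ and the rivals. Except with probability $(1+e^R)e^{-R^2/2}$, the true pair has a smaller score than every separated pair $(u,u')$ with $u'$ a rival. Since $\theta\le\epsilon$, this proves the first claim.

\paragraph{The soft case.} We switch edges instead of vertices. Let $\hat G$ have the same vertices as $G_0$ and the same edges away from $u$. Join $u$ to a vertex $v$ of type $y$ with probability $2p(x,y)$ if $p(x,y)\le1/2$, and keep such an edge in $G_0$ according to a fair bit $\zeta_v$. The other edges at $u$ are generated as usual and always kept.

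Let $S=T$ consist of the neighbors $v$ that carry a bit and satisfy $2W\le m_v<4W$. Softness gives $|T|\ge cN$, and the rest of Steps 1 and 2 is unchanged. As before, no rival lies in $S$. Turning on $\zeta_v$ adds $f(d_1^u(v))$ to $\Psi_1(u)$ and leaves its other terms unchanged. In $\Psi_2(u')$, it changes at most the arguments of the terms indexed by $u$ and $v$, each by one. So Step 4 applies without Step 3, and every failure probability is negligible. \qed

\subsection{Proof of Lemma~\ref{lem:descent}}

Let $N_v$ be the number of neighbors in $V_k$ of a vertex $v\in V_K$. By (S2) and (T4), it is Poisson with mean at most $m=2AKk^{2-\beta}$. Hence $\E[N_v\mathbf 1\{N_v>2m\}]\le Ce^{-cm}$, where $m\ge k^{3-\beta}$. The number of pairs is at most
\[
2m\,|\calB\cap V_K|+\sum_{v\in V_K}N_v\mathbf 1\{N_v>2m\}.
\]
Take expectations and use (S1). \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

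\paragraph{The model.} Let $\mathbb T$ be a circle of length $n$. The \emph{ordinary} types are the pairs $(t,z)\in[1,\sqrt n]\times\mathbb T$, with intensity $t^{-\beta}dt\,dz$. Two of them are joined with probability $tt'/n$.

For each power of two $m\le\sqrt n/4$ and each integer $0\le i<n/m$, add an \emph{atom} of level $m$. It has mass $\gamma m^{2-\beta}$, where $\gamma$ is a small constant, position $im\in\mathbb T$, and radius $r=m+(i\bmod m)$. It is joined with probability one to the ordinary types $(t,z)$ with $z$ within distance $rt$ of its position, and to nothing else.

Let $\lambda=\int_1^{\sqrt n}t^{1-\beta}dt=\Theta(1)$. An atom of radius $r$ has weight $2\lambda r$. An ordinary type $(t,z)$ receives weight $\lambda t$ from the ordinary types. It is adjacent to $O(t)$ atoms of each level, so the atoms add at most $C\gamma t\le\lambda t/2$. This contribution is nondecreasing in $t$. Hence $\lambda t\le w(t,z)\le3\lambda t/2$, and (S1) and (S2) follow by integration. The ordinary types alone provide the lower bounds.

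For (S3), fix $z$ and a unit interval of weights. The values of $t$ with $w(t,z)$ in this interval have measure at most $1/\lambda$, which gives the bound for ordinary neighbors. The interval contains the weights of $O(1)$ radii $r$. Atoms of radius $r$ are spaced $\Theta(r^2)$ apart, except across the origin. So $(t,z)$ is adjacent to $O(1+t/r)$ of them, and their mass is $O(tr^{1-\beta})$ when $r=O(t)$. The model is therefore scale-free.

\paragraph{The bound.} For $C\le k\le\sqrt n/C$, there are $\Theta(n/k)$ atoms with weight in $[k,2k)$. With probability $\Theta(k^{4-2\beta})$, such an atom holds exactly two vertices $u$ and $v$, and neither is a seed. The transposition of $u$ and $v$ is then an automorphism of $G_0$. Apply it to the second sample before the relabeling, and compose $\pi$ with it. This preserves the joint law and everything observed, and it exchanges $\pi(u)$ and $\pi(v)$. So any estimator misses $u$ with conditional probability at least $1/2$. The expected number of missed vertices in $V_k$ is at least $c(n/k)k^{4-2\beta}=cnk^{1-\beta}k^{2-\beta}$. \qed

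\subsection{Proof of Theorem~\ref{thm:list}}

Run Algorithm~\ref{alg} with the parameters \eqref{eq:param}, and let $I$ be the intersection graph. Call a vertex \emph{$r$-far} if every vertex within distance $r$ of it in $I$ is missed. Let $\delta_r(k)$ be the density of the $r$-far vertices in $V_k$.

\paragraph{Heavy vertices are rarely far.} Let $C\le k\le n^{1/3}$ and $K=k^{1+\theta}$. Outside an event of negligible probability, a vertex of $V_k$ has at least $ckK^{2-\beta}$ neighbors in $I$ that belong to $V_K$. If it is $r$-far, all of them are $(r-1)$-far. Lemma~\ref{lem:descent} thus gives
\[
\delta_r(k)\le C\delta_{r-1}(k^{1+\theta})+Ce^{-k^c}.
\]
Theorem~\ref{thm:main} bounds $\delta_0$ by a negative power of $k$. So there is a constant $r$ such that $\delta_r(k)\le Ck^{-4}$ for each fixed $k$ and all large $n$.

Fix a large constant $k$, and let $Y$ be the total $G_0$-degree of the $r$-far vertices of $V_k$. Treating degrees above $4k$ separately, we get
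\[
\E Y\le4k\cdot nk^{1-\beta}\delta_r(k)+Cne^{-ck}\le Cnk^{-4}.
\]

\paragraph{Vertices in large components are rarely far.} Put $D=4k^3+r+1$. Call a vertex \emph{lost} if it is $D$-far and its component in $I$ has at least $k^3$ vertices. We show that the expected number of lost vertices is at most $Cnk^{2-\beta}+o(n)$.

The slice $V_k$ contributes at most $Ank^{1-\beta}$. Delete it from $I$ to obtain $I'$. If a component of $I'$ has fewer than $k^3$ vertices and contains a lost vertex, then some edge of $I$ joins it to an $r$-far vertex of $V_k$. Such components contain at most $k^3Y$ vertices in total.

In the other components of $I'$, choose a maximal set of centers at pairwise distance more than $2k^3$, and assign each vertex to a nearest center. Each resulting cell $S$ has at least $k^3$ vertices, and any two of them are within distance $4k^3$. Let $Y_S$ be the number of edges of $I$ between $S$ and $V_k$.

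Condition on the vertices outside $V_k$, their types $x_v$, and $I'$. We may assume that no weight exceeds $n/(Ak)$, since the contrary event has probability $o(1)$ and contributes $o(n)$. Put $g_S(y)=\sum_{v\in S}p(x_v,y)$ and $g(y)=\sum_{v\notin V_k}p(x_v,y)$. The integrals below are over the types of weight in $[k,2k)$. The variable $Y_S$ is compound Poisson. By (S2), its mean is $s^2\int g_S\,d\mu\ge2c|S|/k$, and its variance is at most $\int g_S(1+g)\,d\mu$. Chebyshev's inequality and $|S|\ge k^3$ give
\[
\sum_S|S|\;\PP\{Y_S<c|S|/k\}\le\frac Ck\int g(1+g)\,d\mu .
\]
Since $\E[g(y)(1+g(y))]\le Ck^2$, the right side has expectation at most $Cnk^{2-\beta}$.

If a cell contains a lost vertex, all its edges to $V_k$ end at $r$-far vertices. So the cells that contain a lost vertex and have $Y_S\ge c|S|/k$ hold at most $CkY$ vertices in total. This proves the claimed bound. Choose $k$ so that it is at most $\xi n/2$.

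\paragraph{The lists.} Consider constants $t_0,\dots,t_{2D}\ge1$. Count the paths $v_0\cdots v_i$ in $G_0$ with $w_{v_j}\le t_j$ for $j<i$ and $w_{v_i}>t_i$. By (S1), (S2) and (T4), their expected number is at most $Cn\,t_0\cdots t_{i-1}t_i^{2-\beta}$. Choose the $t_i$ one after another so that these bounds sum to at most $\xi n/4$. The expected number of paths of length at most $2D$ that respect all the caps $t_j$ is $O(n)$. By Markov's inequality, there is a constant $L_0$ such that, in expectation, at most $\xi n/2$ vertices have more than $L_0$ vertices within distance $2D$ in $G_0$.

Call a ball of radius $D$ \emph{small} if it has at most $L_0$ vertices. If the ball around $u$ in $G_1$ is small, let the list of $u$ be the union of the small balls in $G_2$ around the images $\hat\pi(v)$ of its members $v$. Otherwise leave the list empty. This takes constant time for each $u$. The list contains $u$ whenever $u$ is not $D$-far and has at most $L_0$ vertices within distance $2D$ in $G_0$. The theorem follows with $L=\max\{L_0^2,k^3\}$. \qed

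\subsection{Proof of Theorem~\ref{thm:smooth}}

Let $u$ be ascending, and put $k=d_H(u)$ and $\kappa=\kappa(u)=\min\{k,\ell\}$. We may assume that $\kappa$ exceeds a large constant. In this proof, \emph{negligible} means $O(\exp(-\kappa^{\eta/2}))$. Since $\ell^{\eta/4}=\log n$, we have $k\le\exp(\kappa^{\eta/4})$, which allows union bounds over $\Gamma_H(u)$. We toss the sampling coins for all edges of $H$, and define $d_1^u(v)$ for all $v\in\Gamma_H(u)$ by the same formula as before.

Put $m_v=s(1-3\nu/2)a_vd_H(v)$, which lies in $[sd_H(v)/4,\,sd_H(v)]$. Given $a_v$ alone, $d_1(v)$ and $d_2(v)$ are binomial with mean $m_v$, and $d_1^u(v)-1$ is binomial with mean in $[m_v-1,m_v]$. So we may assume that $d_1(u)$ and $d_2(u)$ are within $1\%$ of $m_u$. The resolution of $u$ then lies in $[\kappa^{\eta/2},2\kappa^\eta]$. As before, we fix its value $R$ and take a union bound.

\paragraph{Choice of the window.} Let $T_i=\{v\in\Gamma_H(u):2^i\le d_H(v)<2^{i+1}\}$. In both cases (i) and (ii), at least $k\kappa^{\alpha-1}$ neighbors of $u$ have degree in $[\kappa^\alpha,\exp(\kappa^{\eta/4})]$. So there is an index $i_0$ with
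\[
\kappa^\alpha/2\le2^{i_0}\le\exp(\kappa^{\eta/4}),\qquad |T_{i_0}|\ge k\kappa^{\alpha/2-1}.
\]
Choose $i$ to maximize $|T_i|\,2^{-(2/\alpha)|i-i_0|}$, and put $N=|T_i|$. Comparison with $i_0$, where we use $N\le k$, and with any other index $i'$ gives
\begin{equation}\label{eq:window}
N\ge\kappa^{\alpha/2},\qquad 2^{|i-i_0|}\le\kappa^{\alpha/2},\qquad |T_{i'}|\le2^{(2/\alpha)|i-i'|}N .
\end{equation}
Let $W$ be the power of two in $(s2^i/8,\,s2^i/4]$. Then $m_v\in[W,16W]$ for all $v\in T_i$. Moreover $c\kappa^{\alpha/2}\le W\le\kappa\exp(\kappa^{\eta/4})$. Hence $W$ is a window, and \eqref{eq:h} holds with $h=W^{2/3}$.

\paragraph{Separation.} Fix a bin $j$. The events $|m_v-jW/J|\le2W/J$, for $v\in\Gamma_H(u)$, are independent. Such an event is possible only if $d_H(v)=\Theta(2^i)$. By \eqref{eq:window}, this leaves at most $CN$ vertices. For each of them the probability is at most $C/J$, because $a_v$ has bounded density. Also $N/J\ge\kappa^\eta$. By (T1), outside an event of negligible probability, at most $CN/J$ of these events occur for each $j$. Property (E2) holds for all $v\in\Gamma_H(u)$, by (T1) with $t=W^{1/7}$. So \eqref{eq:flat} holds with $T=T_i$.

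Fix $u'\ne u$. Condition on the activities, the sampling coins, and all edges of $G_0$ except the edges $uv$ with $v\in S=T_i\setminus\{u'\}$. The indicators of these edges are independent bits of variance at least $\nu/4$. Turning one on adds $f(d_1^u(v))$ to $\Psi_1(u)$, and it changes the arguments of at most two terms of $\Psi_2(u')$, each by one. By Lemma~\ref{lem:switch} and \eqref{eq:flat}, the pair $(u,u')$ is $\rho$-separated for a constant $\rho>0$, except with probability $5e^{-R^2}$.

Let $\calK$ be the set of all vertices if $R\ge\log n$. Otherwise $\kappa=k$, and we let $\calK$ be the set of vertices joined to $u$ by a path of length two in $H$ whose middle vertex has degree at most $k^{3/\alpha}$. In both cases $\calK$ is deterministic and $|\calK|\le e^R$. By Lemma~\ref{lem:score} and a union bound, outside an event of negligible probability,
\begin{equation}\label{eq:win}
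Z_R(u,u)<Z_R(u,u')\qquad\text{for all }u'\in\calK\setminus\{u\}.
\end{equation}

\paragraph{The cascade.} If $d_1(u)\ge k^*$, then $R\ge\log n$, and \eqref{eq:win} shows that $u$ is not missed.

Otherwise $k\le C\sqrt\ell$, so $u$ is good of type (ii). Outside an event of negligible probability, one of the neighbors in (ii) is adjacent to $u$ in both graphs and is an anchor, and every anchor has $H$-degree in $[k^{1+\alpha/3},k^{3/\alpha}]$. If no anchor is missed, then $u$ is a candidate and all other candidates lie in $\calK$. By \eqref{eq:win}, $u$ is not missed.

There are at most $k$ neighbors $v$ in this range of degrees. Each is ascending and has $\kappa(v)\ge k^{1+\alpha/3}$. Let $\Lambda$ be the maximum of $\exp(\kappa(v)^{\eta/2})\,\PP\{v\text{ is missed}\}$ over all ascending $v$. For $\kappa$ above a constant, we have shown that
\[
e^{\kappa^{\eta/2}}\,\PP\{u\text{ is missed}\}\le C+\Lambda\,\kappa\exp\big(\kappa^{\eta/2}-\kappa^{(1+\alpha/3)\eta/2}\big)\le C+\Lambda/2 .
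\]
For smaller $\kappa$, the left side is at most $C$. Hence $\Lambda\le2C$. \qed

\subsection{Proof of Proposition~\ref{prop:examples}}\label{app:examples}

In each model, a type consists of a nominal weight $t\ge1$ and an independent position. The intensity of $t$ is $O(nt^{-\beta})$ everywhere and $\Theta(nt^{-\beta})$ for $t\le c\sqrt n$. Let $\bar p(t,t')$ be the connection probability averaged over one of the two positions. By symmetry, it does not depend on the other. We check that, for some $\lambda=\Theta(1)$,
\begin{equation}\label{eq:marg}
\bar p(t,t')=\Theta(\min\{1,tt'/n\}),\qquad w(t)=\lambda t\,(1+O(n^{-c}))\ \text{ for }t\le\sqrt n .
\end{equation}
The first relation gives $w(t)=\Theta(\min\{t,n\})$ and the upper bounds in (S1) and (S2). Together with the second, it gives the lower bounds. The second also gives $w(t)=\lambda t+O(1)$ for $t\le n^c$, which implies (S3) for large $A$.

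\paragraph{Chung--Lu graphs and GIRGs.} Here the intensity of $t$ is proportional to $nt^{-\beta}$ on $[1,t_{\max}]$, where $c\sqrt n\le t_{\max}\le\infty$. Let $y$ be a fixed constant times $tt'/n$. The Chung--Lu graph has $p=\min\{1,y\}$.

In a GIRG, the positions $z$ are uniform on the unit torus of some dimension $m$. The volume $V=(2\norm{z-z'}_\infty)^m$ is uniform on $[0,1]$. The threshold GIRG has $p=\mathbf 1\{V\le y\}$, so $\bar p=\min\{1,y\}$. The GIRG with polynomial decay $\tau>1$ has $p=\min\{1,(y/V)^\tau\}$. In this case $\bar p=(\tau y-y^\tau)/(\tau-1)$ for $y\le1$, and $\bar p=1$ otherwise.

In all three cases $\bar p=\lambda_0y+O(y^{1+\sigma})$ for all $y>0$, with constants $\lambda_0>0$ and $0<\sigma<\beta-2$. Integrating over $t'$ gives $w(t)=\lambda t(1+O((t/n)^\sigma))$, which proves \eqref{eq:marg}. For softness, note that $y\le1/3$ in the range of the lower bound of (S2) when $A$ is large. This settles the Chung--Lu case. With polynomial decay, the positions with $2y\le V\le3y$ have $p\le1/2$ and contribute $\Omega(y)$ to $\bar p$.

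\paragraph{Hyperbolic random graphs.} Put $a=(\beta-1)/2$. The vertices lie in a hyperbolic disk of radius $r_0=2\log n+O(1)$, with uniform angles and radial intensity $na\sinh(ar)/(\cosh(ar_0)-1)$. Two vertices are adjacent if their distance is at most $r_0$. The nominal weight $t=e^{(r_0-r)/2}$ has the required intensity.

Vertices with $r+r'\le r_0$ are always adjacent. Otherwise, by \cite[Lemma~3.1]{GPP}, the largest angle at which they are adjacent is $\Theta(e^{(r_0-r-r')/2})=\Theta(tt'/n)$. By \cite[Lemma~3.2]{GPP}, the expected degree at radius $r$ is
\[
\frac{2a\,n\,e^{-r/2}}{\pi(a-1/2)}\Big(1+O\big(e^{-(a-1/2)r}+e^{-r}\big)\Big).
\]
Since $e^{-r}=O(1/n)$ for $t\le\sqrt n$, this proves \eqref{eq:marg}. \qed

\end{document}
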